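\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ind}{\mathrm{index}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}

\title{Chiral Anomaly for Arbitrary Gauge Fields\\ on the Noncommutative Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the chiral anomaly of the overlap Dirac operator on the
noncommutative torus in any even dimension, at finite matrix size and for every
gauge field. It equals the full star product Chern character up to an error
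bounded by norms of the field strength, uniformly in the matrix size. Neither a
weak coupling expansion nor an admissibility condition is used. The same formula
gives the anomaly of the gauge invariant current, which is nonlocal and depends
on the regulator. We also prove an index formula for arbitrary link variables,
and show that the index of a field of small action is fixed by the matrix size.
\end{abstract}

\section{Introduction}

Matrix models such as the IIB model \cite{IKKT} describe gauge theories on
noncommutative spaces with finitely many degrees of freedom \cite{CDS,AMNS}.
Their ability to produce chiral fermions depends on how much of the topology of
gauge fields survives at finite matrix size. The Ginsparg-Wilson (GW) relation
\cite{GW} makes this question precise, because it supplies an index and a chiral
Jacobian for finite matrices \cite{NV,AIN}.

Iso and Nagao \cite{IN} studied this Jacobian for the overlap operator
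\cite{Neuberger} on the noncommutative torus of dimension $d=2n$. They computed
the continuum limit of the term with $n$ gauge potentials in a weak coupling
expansion, and completed it to the star product Chern character by an appeal to
gauge invariance. The other terms were not estimated, and only the covariant one
of the two chiral currents was treated. Nonzero indices were later found
numerically in two dimensions \cite{Nagao,ANS}. Aoki, Nishimura and Susaki
\cite{ANS} observed there that, for classical solutions of small action, the
index is close to the naive topological charge and is a multiple of the linear
size of the lattice.

More is known in ordinary lattice gauge theory. Adams \cite{Adams} established
the continuum limit of the anomaly nonperturbatively for smooth fields, and the
coefficient in any dimension was found in ref.~\cite{FNS}. At finite lattice
spacing one assumes admissibility \cite{HJL}, that is, uniformly small
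plaquettes. Under this condition the abelian anomaly is a Chern character plus a
divergence \cite{Luscher,FSW}, a result which carries over to $U(1)$ fields
embedded in reduced models \cite{KS}. Under the same condition Craig
\cite{Craig} has recently cancelled the nonabelian gauge anomaly. The
$K$-theoretic index theorems \cite{Yamashita,Kubota,AFFMOY} concern the
integrated anomaly of smooth or admissible fields. For two almost commuting
unitaries there is also an exact trace formula \cite{EL}.

In this paper we obtain the local anomaly with no condition on the gauge field.
The main result is the operator inequality (\ref{main}), which holds for any $d$
unitary matrices. We draw four conclusions from it and from its derivation.
\begin{enumerate}
\item The covariant anomaly is the Chern character, with the error bound
(\ref{cov}) at finite matrix size. This proves the formula of ref.~\cite{IN},
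with all its nonlinear terms, for smooth fields of any strength and with error
$O(a)$. It also extends the formula to field strengths in $L^{d/2}$.
\item The anomaly of the invariant current is a sum of open Wilson lines with an
explicit form factor, eq.~(\ref{inv}).
\item The index equals a polynomial topological charge up to a constant times
$\Tr|F|^{n+1}$, eq.~(\ref{indexthm}). In four dimensions it is bounded by a
constant times the plaquette action.
\item For sufficiently small plaquettes the index is determined modulo the
linear size $L$ of the lattice by the size of the link matrices,
eq.~(\ref{cong}). On the torus of ref.~\cite{IN} a nonzero index therefore costs
an action at least of order $L$.
\end{enumerate}
The bounds (\ref{cov}) and (\ref{indexthm}) hold on the ordinary lattice too,
and to our knowledge they are new there as well.

Section 2 fixes the notation. In section 3 we introduce the overlap operator and
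derive the estimate that takes the place of admissibility. The anomaly is
evaluated in section 4 and the topological charge in section 5. A cohomological
calculation needed in section 5 is given in the appendix.

\section{Noncommutative Torus}

Let $d=2n$, $N=L^n$ and $\omega=e^{2\pi i/L}$. Let $Z_{2i-1}$ and $Z_{2i}$ be
the shift and clock matrices on the $i$-th factor of $(\C^L)^{\otimes n}$, with
$Z_{2i-1}Z_{2i}=\omega Z_{2i}Z_{2i-1}$. For a $d$-tuple $X_\mu$ and $k\in\Z^d$
we write
\begin{equation}
X^k=X_1^{k_1}\cdots X_d^{k_d},\qquad |k|=\sum_\mu|k_\mu| .
\end{equation}
The lattice spacing is $a$ and the side of the torus is $\ell=La$. The plane
wave of momentum $\xi=2\pi m/\ell$, $m\in\Z^d$, is represented by
\begin{equation}
\phi_m=e^{-\frac{i\pi}{L}\sum_i m_{2i-1}m_{2i}}Z^m,\qquad
\phi_m\phi_{m'}=e^{-\frac i2\theta_{\mu\nu}\xi_\mu\xi'_\nu}\phi_{m+m'} ,
\end{equation}
where $\theta_{2i,2i-1}=-\theta_{2i-1,2i}=\theta\equiv La^2/2\pi$. Matrix
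products are thus star products. The integral is the lattice sum
$\int d^dx\,X=a^dN\tr X$, and it includes the colour trace if there is one.
Translations by $a$ are the conjugations by\footnote{These are the adjoints of
the matrices displayed in ref.~\cite{IN}. With this choice
$\Gamma_\mu\phi_m\Gamma_\mu^\dagger=e^{i\xi_\mu a}\phi_m$.}
\begin{equation}
\Gamma_{2i-1}=Z_{2i}^\dagger,\qquad \Gamma_{2i}=Z_{2i-1}.
\label{Gamma}
\end{equation}
The trace of $\Gamma^k$ is $N$ for $k\in L\Z^d$ and zero otherwise.

A gauge field is any set of $N'\times N'$ unitary matrices $V_\mu$. The periodic
$U(N_c)$ theory has $N'=N_cN$ and $V_\mu=U_\mu\Gamma_\mu$, but we allow every
$N'$. Each spinor component of the fermion lies in the space $\cH$ of
$N'\times N$ matrices, on which the covariant shifts act as
\begin{equation}
T_\mu\psi=V_\mu\psi\Gamma_\mu^\dagger .
\label{T}
\end{equation}
The field strength in lattice units and its covariant difference are
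\begin{equation}
F_{\mu\nu}=-F_{\nu\mu}=-i\,(T_\mu T_\nu T_\mu^\dagger T_\nu^\dagger-1)
\quad(\mu<\nu),\qquad
D_\alpha F_{\mu\nu}=T_\alpha F_{\mu\nu}T_\alpha^\dagger-F_{\mu\nu}.
\end{equation}
Both are left multiplications, and we identify them with $N'\times N'$ matrices.
For the plaquette $\sigma=(k;\mu\nu)$ of $\Z^d$ we put
$F(\sigma)=T^kF_{\mu\nu}(T^k)^\dagger$.

We denote by $\Tr$ the trace of operators on $\cH$, including spinor indices
when present. For a left multiplication $\Tr X=N\tr X$. The Schatten norms are
$\|X\|_s=(\Tr|X|^s)^{1/s}$, and $\|X\|_\infty$ is the operator norm. The symbols
$\|F\|_s$ and $\|DF\|_s$ mean the maximum over the components. Since $a$ drops
out of
\begin{equation}
S\equiv\|F\|_n^n=\max_{\mu<\nu}\int d^dx\,|F_{\mu\nu}/a^2|^{d/2},
\end{equation}
we call $S$ the action. For $d=4$ it lies between two constant multiples of the
plaquette action. Each singular value of $F_{\mu\nu}$ occurs at least $N$ times
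on $\cH$, so that
\begin{equation}
\|F\|_\infty\le S^{1/n}/L .
\label{sup}
\end{equation}

\section{Ginsparg-Wilson Fermions without Admissibility}

We take hermitian $\gamma_\mu$ with $\gamma_{d+1}=(-i)^n\gamma_1\cdots\gamma_d$,
and set $e_0=\gamma_{d+1}$, $e_\mu=-i\gamma_{d+1}\gamma_\mu$. These $d+1$
matrices satisfy $\{e_A,e_B\}=2\delta_{AB}$. The spinor trace $\tr_s$ of a
product of an odd number of them vanishes if that number is less than $d+1$,
while
\begin{equation}
\tr_s e_{A_0}\cdots e_{A_d}=(2i)^n\epsilon_{A_0\cdots A_d}.
\label{spin}
\end{equation}
The hermitian Wilson operator is $H=\gamma_{d+1}(m_0-aD_{\rm w})=e_AY_A$, where
\begin{equation}
Y_0=m_0+\frac r2\sum_\mu(T_\mu+T_\mu^\dagger-2),\qquad
Y_\mu=\frac{T_\mu-T_\mu^\dagger}{2i}.
\end{equation}
We assume $r>0$ and $m_0/r\ne0,2,\dots,2d$. The overlap operator is
\begin{equation}
D_{GW}=\frac1a(1-\gamma_{d+1}\hat\gamma),\qquad\hat\gamma=\sgn H .
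\end{equation}
With the convention $\sgn0=1$ it is defined for all fields and obeys the GW
relation $\gamma_{d+1}D_{GW}+D_{GW}\hat\gamma=0$.

The parameter $\lambda$ of a local chiral transformation may multiply $\psi$
from the left or from the right. This gives the covariant and the invariant
current respectively \cite{IN}. Since $\gamma_{d+1}$ is traceless, the two
Jacobians are given by
\begin{equation}
q(\lambda)=\Tr\lambda^L\cA,\qquad \tilde q(\lambda)=\Tr\lambda^R\cA,\qquad
\cA\equiv\tfrac12\tr_s\hat\gamma .
\end{equation}
Both reduce at $\lambda=1$ to the index of $D_{GW}$ \cite{index}, namely
$\ind=\Tr\cA$.

{}From here to eq.~(\ref{main}) we use only the unitarity of the $T_\mu$, and
not their form (\ref{T}). The letters $C$ and $b$ denote positive constants that
depend only on $d$, $m_0$ and $r$. For $j\ge1$ we write
\begin{equation}
X=\cO_j\quad\text{if}\quad\|X\|_s\le C\|F\|_{js}^{\,j}
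\quad\text{for all }1\le s\le\infty .
\end{equation}
H\"older's inequality gives $\cO_i\,\cO_j=\cO_{i+j}$. Adjoints, spinor traces
and multiplication by uniformly bounded operators preserve $\cO_j$.

For $\mu<\nu$ we have $[T_\mu,T_\nu]=iF_{\mu\nu}T_\nu T_\mu$. Together with
$[T^{-1},X]=-T^{-1}[T,X]T^{-1}$ this shows that, for $u,v=\pm1$,
\begin{equation}
[T_\mu^u,T_\nu^v]=iuv\,wF_{\mu\nu}w' ,
\label{comm}
\end{equation}
where $w,w'$ are words in the $T^{\pm1}$ and $ww'$ has total exponent
$u\hat\mu+v\hat\nu$. Reordering a word therefore changes it by $\cO_1$, with a
constant at most quadratic in its length. For a smooth function
$f(p)=\sum_kf_ke^{ik\cdot p}$ on the Brillouin zone $\T^d$ we define
$f(T)=\sum_kf_kT^k$. The $f_k$ decrease faster than any power, so the reordering
errors can be summed:
\begin{equation}
f(T)g(T)=(fg)(T)+\cO_1,\qquad f(T)^\dagger=\bar f(T)+\cO_1 .
\label{calc}
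\end{equation}
The constants here are controlled by $\sum_k(1+|k|)^2|f_k|$ and the same sum for
$g$.

In this notation $Y_A=y_A(T)$, with
\begin{equation}
y_0=m_0+r\sum_\mu(\cos p_\mu-1),\qquad y_\mu=\sin p_\mu .
\end{equation}
Our assumption on $m_0/r$ means that $h=\sum_Ay_A^2$ never vanishes. Let
$h_*=\frac14\min h$. Then $g=\sqrt{h-2h_*}$ is smooth, and the operator
\begin{equation}
G=2h_*+g(T)^\dagger g(T)
\end{equation}
carries no spinor index and satisfies $G\ge2h_*$ for every gauge field. By
eq.~(\ref{calc}), both $G$ and $\sum_AY_A^2$ equal $h(T)+\cO_1$. Hence
\begin{equation}
H^2=G+E,\qquad
E=\Big(\sum_AY_A^2-G\Big)+\frac12e_Ae_B[Y_A,Y_B]=\cO_1 .
\label{GE}
\end{equation}

The operator $H$ itself need not have a gap. Let $\Pi$ be the spectral projector
of $H^2$ on $[0,h_*)$. Then $-\Pi E\Pi=\Pi G\Pi-\Pi H^2\Pi\ge h_*\Pi$, and so
$h_*\|\Pi\|_s\le\|E\|_s$. Thus $\Pi=\cO_1$. A projector equals all of its
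powers, and we conclude that
\begin{equation}
\Pi=\Pi^{n+1}=\cO_{n+1}.
\label{Pi}
\end{equation}
Admissibility would make $\Pi$ vanish. Equation (\ref{Pi}) says that, even
without it, the low modes of $H$ are of higher order than the anomaly.

\section{Chiral Anomaly}

We use the integral representation of the inverse square root and count gamma
matrices, as in refs.~\cite{Adams,FNS,IN}. The difference is that we expand
around $G$, which contains the full gauge field and is always positive.

Put $G'=H^2+h_*\Pi\ge h_*$. The operator $\hat\gamma-HG'^{-1/2}$ is bounded and
is supported on the range of $\Pi$, so it is $\cO_{n+1}$. With the notation
\[
\int_t=\frac1\pi\int_{-\infty}^\infty dt,\qquad R=(t^2+G)^{-1},\qquad
R'=(t^2+G')^{-1},
\]
we have $G'^{-1/2}=\int_tR'$. Iterating $R'=R-h_*R\Pi R'-RER'$ gives the finite
identity
\begin{equation}
R'=\sum_{j=0}^n(-RE)^j\,(R-h_*R\Pi R')+(-RE)^{n+1}R' .
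\end{equation}
The operator norms of $R$ and $R'$ are at most $C/(1+t^2)$. By eqs.~(\ref{GE})
and (\ref{Pi}), the last term and all terms with $\Pi$ integrate to $\cO_{n+1}$.
Among the remaining terms $H(-RE)^jR$, only $j=n$ can supply $d+1$ matrices
$e_A$, and only through the commutator part of each $E$. Equation (\ref{spin})
then gives
\begin{equation}
\cA=\frac{(-i)^n}{2}\,\epsilon_{A_0\cdots A_d}\int_t
Y_{A_0}R\,[Y_{A_1},Y_{A_2}]\,R\cdots[Y_{A_{d-1}},Y_{A_d}]\,R+\cO_{n+1}.
\label{nth}
\end{equation}

Next let $f_t=1/(t^2+h)$. Each derivative of $f_t$ is bounded by a constant
times $1/(1+t^2)$. Equation (\ref{calc}) gives $(t^2+G)f_t(T)=1+\cO_1$, and
therefore $R=f_t(T)+\cO_1$ with a constant integrable in $t$. We may thus
replace each $R$ in eq.~(\ref{nth}) by $f_t(T)$. After inserting the Fourier
series and eq.~(\ref{comm}), every term has the form $w_0Fw_1F\cdots Fw_n$ with
words $w_i$. We move the words to the right by conjugating the $F$'s, and then
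put all words in the standard order. The latter step costs $\cO_{n+1}$, with a
constant polynomial in the lengths. We obtain
\begin{equation}
\cA=\sum_{l\in\Z^d}\ \sum_{\sigma_1,\dots,\sigma_n}
c_l(\sigma_1,\dots,\sigma_n)\,F(\sigma_1)\cdots F(\sigma_n)\,T^l+\cO_{n+1}.
\label{expansion}
\end{equation}
The numbers $c_l$ depend only on $d,m_0,r$. They decrease faster than any power
of $l$ and of the positions of the plaquettes.

Summing the $c_l$ over these positions amounts to treating the $T_\mu$ in the
words as numbers $e^{ip_\mu}$, while the $F_{\mu\nu}$ remain free noncommuting
symbols. By eq.~(\ref{comm}) this replaces $[Y_A,Y_B]$ by
$-iF_{\mu\nu}\partial_\mu y_A\partial_\nu y_B$. Using
$\int_tf_t^{n+1}=d!\,4^{-n}(n!)^{-2}h^{-n-1/2}$, the main term of
eq.~(\ref{nth}) becomes
\begin{equation}
\frac{(-1)^n\,d!}{2\cdot4^n(n!)^2}\,
\frac{\det(y,\partial_1y,\dots,\partial_dy)}{h^{n+1/2}}\,
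\epsilon_{\mu_1\nu_1\cdots\mu_n\nu_n}F_{\mu_1\nu_1}\cdots F_{\mu_n\nu_n}
=\ch(F)\,\rho(p),
\label{symbol}
\end{equation}
where
\begin{align}
\ch(F)&=\kappa\,\epsilon_{\mu_1\nu_1\cdots\mu_n\nu_n}
F_{\mu_1\nu_1}\cdots F_{\mu_n\nu_n},\qquad
\kappa=\frac{(-1)^n}{(4\pi)^nn!},\\
\rho(p)&=\frac{\pi^nd!}{2\,n!}\,
\frac{\det(y,\partial_1y,\dots,\partial_dy)}{h^{n+1/2}} .
\end{align}
The form $\rho\,d^dp/(2\pi)^d$ is the pullback of the normalized volume form of
the $d$-sphere by $y/\sqrt h$. The mean of $\rho$ is therefore the degree of
this map, which is \cite{FNS}
\begin{equation}
\rho_0=\chi\equiv\sum_{0\le j<m_0/2r}(-1)^j\binom dj .
\end{equation}
It equals $1$ in the doubler-free range $0<m_0/r<2$. Since $\rho$ is real
analytic, $|\rho_k|\le Ce^{-b|k|}$.

Finally, for $\sigma=(k;\mu\nu)$ a telescoping sum gives
$\|F(\sigma)-F_{\mu\nu}\|_s\le|k|\,\|DF\|_s$. We replace the $F(\sigma_i)$ in
eq.~(\ref{expansion}) by the $F_{\mu_i\nu_i}$ one at a time and apply H\"older's
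inequality. This yields our main result. For all unitary $T_\mu$ and all
$1\le s\le\infty$,
\begin{equation}
\boxed{\ \big\|\cA-\ch(F)\,\rho(T)\big\|_s\le C\Delta_s,\qquad
\Delta_s=\|F\|_{(n+1)s}^{\,n+1}+\|F\|_{ns}^{\,n-1}\|DF\|_{ns}.\ }
\label{main}
\end{equation}

We now return to the torus and begin with the covariant current. By
eq.~(\ref{T}),
\begin{equation}
\Tr[\lambda^L\ch(F)T^k]=\tr[\lambda\ch(F)V^k]\ \tr(\Gamma^k)^\dagger ,
\end{equation}
which vanishes unless $k\in L\Z^d$. The terms with $k\neq0$ wind around the
torus and are exponentially small. Hence, for every gauge field and
$1/s+1/s'=1$,
\begin{equation}
\boxed{\ \big|q(\lambda)-\chi N\tr[\lambda\ch(F)]\big|\le
C\|\lambda^L\|_{s'}\big(\Delta_s+e^{-bL}\|F\|_{ns}^{\,n}\big).\ }
\label{cov}
\end{equation}
The same selection rule holds on an ordinary periodic lattice. So does
eq.~(\ref{cov}), with $N\tr$ replaced by the trace over sites and colours.

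Consider smooth fields $U_\mu=e^{iaA_\mu}$, with $a\le1$ and hermitian
\begin{equation}
A_\mu=\sum_mA_\mu(m)\phi_m,\qquad\sum_m(1+|\xi|)^2\|A_\mu(m)\|\le M .
\label{smooth}
\end{equation}
The $A_\mu(m)$ are $N_c\times N_c$ matrices, and $M$ need not be small. The
condition bounds $A_\mu$ and its first two derivatives in operator norm, for any
$L$ and $\theta$. Taylor's formula gives, in that norm,
\begin{equation}
F_{\mu\nu}=a^2\cF_{\mu\nu}+O(a^3),\qquad DF=O(a^3),\qquad
\cF_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+i[A_\mu,A_\nu]_\star .
\end{equation}
Thus $\Delta_\infty\le C_Ma^{d+1}$, where $C_M$ may also depend on $M$ and
$N_c$. Equation (\ref{cov}) with $s=\infty$ reads
\begin{equation}
\Big|q(\lambda)-\frac{(-1)^n\chi}{(4\pi)^nn!}\,
\epsilon_{\mu_1\nu_1\cdots\mu_n\nu_n}\!\int\! d^dx\,
\lambda\star\cF_{\mu_1\nu_1}\star\cdots\star\cF_{\mu_n\nu_n}\Big|
\le C_M(a+e^{-bL})\!\int\! d^dx\,|\lambda| ,
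\label{limit}
\end{equation}
with $|\lambda|=(\lambda^\dagger\lambda)^{1/2}$. This proves the formula of
ref.~\cite{IN}, including the terms that were inferred there from gauge
invariance. The bound is uniform in $\theta$.

Much less regularity suffices. Equation (\ref{sup}) gives
\begin{equation}
\Delta_1\le S^{1+1/n}/L+S^{1-1/n}\|DF\|_n .
\end{equation}
Here $\|DF\|_n$ is the $L^{d/2}$ norm of the change of the physical field
strength $F/a^2$ under parallel transport by one lattice step. Suppose that this
change tends to zero as $L\to\infty$, at any rate, and that $S$ stays bounded.
Then the left side of eq.~(\ref{cov}) tends to zero, uniformly for
$\|\lambda\|_\infty\le1$. Neither a derivative of the field strength nor a gauge
potential has to exist.

For the invariant current the trace over the right index selects other Fourier
modes of $\rho$. Put $\lambda_k=N^{-1}\tr[(\Gamma^k)^\dagger\lambda]$. Equation
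(\ref{main}) gives, again for every gauge field,
\begin{equation}
\boxed{\ \Big|\tilde q(\lambda)-N\sum_{k\in\Z^d}\rho_k\lambda_k
\tr[\ch(F)V^k]\Big|\le C\|\lambda^R\|_{s'}\,\Delta_s .\ }
\label{inv}
\end{equation}
Each term is the Chern character attached to an open Wilson line of $|k|$ links.
For the fields (\ref{smooth}) and bounded $\lambda$ the error is at most
$C_M\ell^da\|\lambda\|_\infty$. There are two natural limits.

First fix $\theta$ and let $a\to0$. Take $\lambda=\phi_m$, with $\xi$ tending to
a nonzero value. By eq.~(\ref{Gamma}), for small $a$ we have $\lambda_k=0$
unless $|k|\ge|m|=\theta|\xi|/a$. Therefore
\begin{equation}
\ell^{-d}|\tilde q(\phi_m)|\le C_M\big(a+e^{-b\theta|\xi|/a}\big)\to0 ,
\label{moyal}
\end{equation}
although $\tilde q(1)$ is still the index. This confirms, for the overlap
operator, the continuum argument of ref.~\cite{ALT}. The form factor $\rho_k$ is
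the counterpart of the Gaussian found with Fujikawa's regulator in
ref.~\cite{AS}.

Second, fix $\ell$, $A_\mu(x)$ and a trigonometric polynomial $\lambda(x)$, and
let $L\to\infty$. Then $\theta\to0$ and star products become ordinary products.
The $k$-th term of the sum in eq.~(\ref{inv}) is bounded by a fixed multiple of
$|\rho_k|$, so we may take the limit term by term. At fixed $k$ we have
$V^k-\Gamma^k\to0$. Moreover, up to a phase tending to one, $\Gamma^k$ is the
plane wave $e^{ik\cdot p(x)}$ with
$p(x)=\frac{2\pi}{\ell}(-x_2,x_1,\dots,-x_d,x_{d-1})$. Summing the Fourier
series gives the kernel $\rho(p(x'-x))$. Since $\rho$ is invariant under
permutations and reflections of the $p_\mu$, we find
\begin{equation}
\lim_{L\to\infty}\tilde q(\lambda)=\frac1{\ell^d}\int d^dx\,d^dx'\,
\lambda(x)\,\rho\Big(\frac{2\pi(x-x')}{\ell}\Big)\ch(\cF)(x').
\label{uvir}
\end{equation}
The Brillouin zone is mapped onto the whole torus, and the local anomaly of the
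commutative theory is not recovered. The kernel also depends on the regulator.
For instance $\rho(0)=\pi^nd!/(2\,n!\,m_0^d)$ when $m_0>0$. A continuum
regularization on a compact space gives instead an anomaly that is constant along
the noncommutative directions \cite{AAS}.

\section{Topological Charge}

We again let the $T_\mu$ be arbitrary unitaries. Since $\|F\|_\infty\le2$, the
trace of eq.~(\ref{expansion}) gives at once
\begin{equation}
|\ind|\le CS .
\label{bog}
\end{equation}

In the index the term with $DF$ can be removed from the error. Put
$\eta=\|F\|_{n+1}^{n+1}$, and consider the unitaries $e^{i\vartheta_\mu}T_\mu$
with $\vartheta\in\T^d$. They all have the same $F(\sigma)$, and $H(\vartheta)$
has Lipschitz constant at most $C$. If
$\|H(\vartheta')-H(\vartheta)\|_\infty<\sqrt{h_*}$, only the eigenvalues counted
by $\Pi(\vartheta)$ can change sign. By eq.~(\ref{Pi}) there are at most $C\eta$
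of them. Any $\vartheta$ is reached from $0$ in a bounded number of such steps,
so the index differs from its average over $\vartheta$ by $O(\eta)$. The average
removes the terms $l\neq0$ from eq.~(\ref{expansion}), and thus
\begin{equation}
\ind=B(c_0)+O(\eta),\qquad
B(c)\equiv\sum_{\sigma_1,\dots,\sigma_n}c(\sigma_1,\dots,\sigma_n)
\Tr F(\sigma_1)\cdots F(\sigma_n).
\label{B}
\end{equation}
We show in the appendix that
\begin{equation}
B(c_0)=\chi\kappa\,B(c_\cup)+O(\eta),
\label{cup}
\end{equation}
where $c_\cup$ denotes the coefficients of the lattice cup product,
\begin{equation}
B(c_\cup)=\epsilon_{\mu_1\nu_1\cdots\mu_n\nu_n}
\Tr F(k_1;\mu_1\nu_1)\cdots F(k_n;\mu_n\nu_n),\qquad
k_i=\sum_{j<i}(\hat\mu_j+\hat\nu_j).
\end{equation}

This can be written in terms of the antisymmetrized product familiar from the
work of Helton and Howe \cite{HH}. Define
\begin{equation}
Q=\frac1{n!}\Big(\frac{i}{2\pi}\Big)^n\epsilon_{\mu_1\cdots\mu_d}
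\Tr\big[T_{\mu_1}\cdots T_{\mu_d}(T_1\cdots T_d)^\dagger\big].
\end{equation}
We pair the $T$'s into $n$ commutators and use eq.~(\ref{comm}). The
antisymmetrized trace becomes $(i/2)^nB(c_\cup)+O(\eta)$, so that
$Q=\kappa B(c_\cup)+O(\eta)$. We arrive at an index formula with no smoothness
or gap assumption:
\begin{equation}
\boxed{\ |\ind-\chi Q|\le C\,\|F\|_{n+1}^{n+1}.\ }
\label{indexthm}
\end{equation}
On the noncommutative torus the right side is at most $CS^{1+1/n}/L$.

A simple example is $N'=1$, $V_\mu=1$. Its only nonzero components are
$F_{2i-1,2i}=-i(\bar\omega-1)=-2\pi/L+O(L^{-2})$, and $DF=0$. Hence
$N\tr\ch(F)=1+O(1/L)$ and $\Delta_1=O(1/L)$. The index is an integer, so
eq.~(\ref{cov}) gives
\begin{equation}
\ind=\chi\qquad(N'=1,\ V_\mu=1,\ L\text{ large}).
\label{one}
\end{equation}
Its direct sum with the vacuum, $V_\mu=\Gamma_\mu\oplus1$, has the same index.
For $\chi\ne0$ this shows that the exponent $n=d/2$ is the critical one. Indeed
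$\|F\|_s^s$ is of order $L^{n-s}$, so $S$ in eq.~(\ref{bog}) cannot be replaced
by $\|F\|_s^s$ with $s>n$. At fixed $\ell$, the integral
$\int d^dx\,|F/a^2|^s$ is of order $L^{s-n}$. So for $s<n$ the field strength
tends to zero in $L^s$ while the anomaly does not.

We now ask which indices occur on the torus. We use the method of sequences of
almost commuting matrices, as in ref.~\cite{Kubota}. Take any sequence of gauge
fields with $L_j\to\infty$ and $\|F\|_\infty\to0$, the sizes $N'_j$ being
arbitrary. Write $T_\mu=V_\mu^LW_\mu$, where $W_\mu\psi=\psi\Gamma_\mu^\dagger$.
Since $\omega\to1$, all commutators among the $2d$ unitaries $V_\mu^L,W_\mu$
tend to zero. The rule $e^{ip_\mu}\mapsto V_\mu^L$, $e^{ip'_\mu}\mapsto W_\mu$
therefore defines a $*$-homomorphism
\begin{equation}
\Phi:C(\T^d\times\T^d)\to
\prod_j{\rm End}\,\cH_j\Big/\bigoplus_j{\rm End}\,\cH_j
\end{equation}
into bounded sequences modulo null sequences. A projection over this quotient
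lifts to a sequence of projections. Their ranks give a homomorphism $\rk$ from
$K^0(\T^{2d})$ to integer sequences modulo those that are eventually zero. It
depends only on the homotopy class of $\Phi$.

Let $\beta(p)\in K^0(\T^d)$ be the class of the positive spectral projector of
$e_Ay_A(p)$, minus its rank $2^{n-1}$. For large $j$ we have $\Pi=0$, and so
$\rk\beta(p+p')$ is the sequence of indices. The ring $K^*(\T^d)$ is the
exterior algebra on the classes $u_\mu\in K^1$ of $e^{ip_\mu}$, and the Chern
character sends the monomials of degree $i$ to a basis of $H^i(\T^d)$. Since
$\beta$ is pulled back from the reduced $K$-group of the $d$-sphere, its Chern
character has degree $d$ only. Hence $\beta=z\,u_1\cdots u_d$ for an integer
$z$, and
\begin{equation}
\beta(p+p')=z\prod_\mu(u_\mu+u'_\mu)
=\beta(p')+(\text{monomials that omit some }u'_\mu).
\end{equation}
By eq.~(\ref{one}), $\rk\beta(p')$ is the sequence $\chi N'_j$.

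A monomial that omits $u'_\mu$ is evaluated by the restriction of $\Phi$ to the
other $2d-1$ generators. Only one of these acts on the factor $\C^L$ of the
right index on which $W_\mu$ acts. That generator commutes exactly with the
rest, and we can deform it to $1$ using a logarithm of norm at most $\pi$. At
the end of this homotopy the factor $\C^L$ is a spectator, and all ranks are
multiples of $L_j$. Thus $\ind\equiv\chi N'_j$ modulo $L_j$ for all large $j$.

As the sequence was arbitrary, there exist $\varepsilon_0>0$ and $L_0$,
depending only on $d,m_0,r$, such that
\begin{equation}
\boxed{\ \ind\equiv\chi N'\pmod L\qquad\text{if }L\ge L_0\text{ and }
\|F\|_\infty\le\varepsilon_0 .\ }
\label{cong}
\end{equation}
Otherwise a sequence of counterexamples would contradict what we have just
shown.

Choose $\delta>0$ so small that $S\le\delta L$ implies both
$\|F\|_\infty\le\varepsilon_0$ and $|\ind|<L/2$. This is possible by
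eqs.~(\ref{sup}) and (\ref{bog}). For $\chi=1$ and $L\ge L_0$ we conclude that
\begin{equation}
N'=N_cN+k,\quad|k|<L/2,\quad S\le\delta L
\qquad\Longrightarrow\qquad\ind=k .
\label{rigid}
\end{equation}
In particular, every field with $S\le\delta L$ on the periodic torus has index
zero. The observation of ref.~\cite{ANS} was made for classical solutions in two
dimensions with a different twist. Equations (\ref{cong}) and (\ref{rigid})
establish its analogue for general fields in all even dimensions.

The order $L$ of the threshold is optimal for $d=2$ and $d=4$. For $d=2$ take
$V_\mu={\bf1}_L$. For $d=4$ take $V_\mu=\Gamma'_\mu\oplus{\bf1}_L$, where
$\Gamma'_\mu$ is built as in eq.~(\ref{Gamma}) on $\C^L\otimes\C^{L-1}$. The
first block has only the constant component $F_{34}=O(L^{-2})$. It has
$\ch(F)=0$ and $\Delta_1=O(L^{-2})$, and hence index zero for large $L$. In both
cases $N'=N$, $\ind=\chi L$ and $S=O(L)$.

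\section{Discussion}

We have shown that the spinor trace of the GW chirality operator factorizes into
the Chern character and a degree density on the Brillouin zone, with an error
that is controlled for every gauge field. The covariant current sees only the
mean of this density, an integer, and its anomaly is therefore universal. The
invariant current resolves the density itself, because right multiplication by a
plane wave is a lattice translation up to a gauge transformation. Equations
(\ref{main}) and (\ref{indexthm}) assume nothing about the shifts, so they also
apply to adjoint and bifundamental fermions and to other twists.

Our results concern a background gauge field. We have not evaluated the
constants $C$ and $b$, and the argument for eq.~(\ref{cong}) gives no values for
$\varepsilon_0$ and $L_0$. Equation (\ref{rigid}) bounds the action of the
nontrivial sectors but not their entropy, so their weight in the four
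dimensional matrix integral remains to be determined. It does show that a matrix
model can obtain a few chiral generations from a fundamental fermion on this
torus, at bounded action, only through the sizes of its matrix blocks.

\appendix
\section{Evaluation of $B(c_0)$}

We prove eq.~(\ref{cup}). The argument is a counterpart, for ordered products of
field strengths, of the abelian analysis of refs.~\cite{Luscher,FSW}. The
dimension shifting used below is the standard route to the higher Hopf formulas
of group homology \cite{EM}.

Let $C_j$ be the space of rapidly decreasing complex $j$-chains of the cubic
lattice $\Z^d$. A tensor product will mean chains in several cell variables,
rapidly decreasing in all of them, and $\tau_\mu$ translates all variables at
once. Both $c_0$ and $c_\cup$ lie in $C_2^{\otimes n}$. By cyclicity of the
trace we may replace $c_0$ by its average over cyclic permutations of the
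factors.

We call $c\in C_2^{\otimes n}$ \emph{null} if it is a finite sum of chains
$(\tau_\mu-1)c'$ and of chains that are boundaries in one factor. For a fixed
null chain, $B(c)=O(\eta)$. For the first type this follows from
$T_\mu F(\sigma)T_\mu^\dagger=F(\sigma+\hat\mu)+\cO_2$ and the invariance of the
trace. For the second type we note that
\begin{equation}
[T_\alpha,[T_\mu,T_\nu]]
=i(D_\alpha F_{\mu\nu})\,T^{\hat\alpha+\hat\mu+\hat\nu}+\cO_2 .
\end{equation}
The Jacobi identity then shows that the oriented sum of $F(\sigma)$ over the
faces of a cube is $\cO_2$. In both cases the constants grow polynomially with
the position, so they can be summed against $c'$.

We call $c$ \emph{closed} if $\sum_k\tau^k\partial^{\otimes n}c=0$.
Equivalently,
\begin{equation}
\sum_{k\in\Z^d}\ \sum_{\sigma_1,\dots,\sigma_n}c(\sigma_1,\dots,\sigma_n)\,
da_1(\sigma_1+k)\cdots da_n(\sigma_n+k)=0
\label{closed}
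\end{equation}
for all finitely supported complex $1$-cochains $a_i$. The chain $c_\cup$ is
closed by the Leibniz rule
$da_1\cup\cdots\cup da_n=d(a_1\cup da_2\cup\cdots\cup da_n)$.

To see that $c_0$ is closed, apply eq.~(\ref{B}) to an ordinary periodic lattice
with $U(n)$ links $e^{itA_\mu(x)}$, where $A$ has finite support. For small $t$
the index vanishes by eq.~(\ref{bog}). Also $F=t\,dA+O(t^2)$ and
$\eta=O(t^{n+1})$. We take the coefficient of $t^n$ and let the period tend to
infinity. This gives
\begin{equation}
\sum_k\sum_{\sigma_1,\dots,\sigma_n}c_0(\sigma_1,\dots,\sigma_n)
\tr\big[dA(\sigma_1+k)\cdots dA(\sigma_n+k)\big]=0 .
\end{equation}
The identity is polynomial in $A$, so it extends from hermitian to complex
matrices. Choose $A=\sum_ia_iE_{i,i+1}$, with matrix units $E_{ij}$ and indices
modulo $n$. Since $c_0$ is cyclic, the result is $n$ times eq.~(\ref{closed}).

We next show that the closed chains span at most one dimension modulo null
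chains. The complex
\begin{equation}
0\to C_d\to\cdots\to C_1\to C_0\to\C\to0 ,
\label{complex}
\end{equation}
whose last map is the sum of the coefficients, has a continuous contraction
$\varsigma$ with $\partial\varsigma+\varsigma\partial=1$. In one dimension
$\varsigma$ is given, up to sign, by the partial sums of $f-\delta_0\sum f$,
which are rapidly decreasing. The general case is the tensor product. By
continuity, exactness persists in the presence of further variables.

Let $\cZ_j\subset C_1^{\otimes j}$ consist of the chains that are cycles in each
variable, and let $\cZ_0=\C$. The contraction gives
$\cZ_j=\partial^{\otimes j}C_2^{\otimes j}$ and the exact sequences
\begin{equation}
0\to\cZ_j\to C_1\otimes\cZ_{j-1}\to C_0\otimes\cZ_{j-1}\to\cZ_{j-1}\to0 ,
\label{seq}
\end{equation}
which commute with the $\tau_\mu$. Let $H_i(X)$ be the homology of $\Z^d$ with
coefficients in $X$, that is, the homology of the Koszul complex of the
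operators $\tau_\mu-1$. In the two middle terms of eq.~(\ref{seq}) we measure
all positions relative to the first cell. The $\tau_\mu$ then act on the first
variable only, and the Koszul complex is the chain complex $C_*$ with further
variables. These terms therefore have $H_i=0$ for $i>0$, and a chain vanishes in
their $H_0$ exactly when the sum of its translates is zero.

Split eq.~(\ref{seq}) into two short exact sequences. Their long exact sequences
give $H_i(\cZ_j)\cong H_{i+2}(\cZ_{j-1})$ for $i\ge1$, and
\begin{equation}
\ker\big[H_0(\cZ_n)\to H_0(C_1\otimes\cZ_{n-1})\big]
\cong H_2(\cZ_{n-1})\cong\cdots\cong H_{2n}(\C)=\C .
\end{equation}
For closed $c$, the class of $\partial^{\otimes n}c$ lies in this kernel. If the
class vanishes, there are chains $c^{(\mu)}$ such that
$\tilde c=c-\sum_\mu(\tau_\mu-1)c^{(\mu)}$ satisfies
$\partial^{\otimes n}\tilde c=0$. Expanding
$\tilde c=(\varsigma\partial+\partial\varsigma)^{\otimes n}\tilde c$, we see
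that each surviving term is a boundary in some factor. So $c$ is null, which
proves the assertion.

It remains to fix one constant. For given planes $\mu_i\nu_i$, the sum of a null
chain over all positions is zero. For $c_\cup$ this sum is a nonzero multiple of
$\epsilon_{\mu_1\nu_1\cdots\mu_n\nu_n}$, so $c_\cup$ is not null. Hence $c_0$ is
a multiple of $c_\cup$ plus a null chain. By eq.~(\ref{symbol}) and
$\rho_0=\chi$, the sum over positions of $c_0$ is $\chi\kappa$ times that of
$c_\cup$. The cyclic average does not alter it, because $\epsilon$ is symmetric
under permutations of index pairs. Therefore $c_0-\chi\kappa\,c_\cup$ is null,
and eq.~(\ref{cup}) follows.

\begin{thebibliography}{99}
\bibitem{IKKT} N.~Ishibashi, H.~Kawai, Y.~Kitazawa and A.~Tsuchiya,
Nucl.\ Phys.\ B {\bf498} (1997), 467 [hep-th/9612115].
\bibitem{CDS} A.~Connes, M.~R.~Douglas and A.~Schwarz,
JHEP {\bf9802} (1998), 003 [hep-th/9711162].
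\bibitem{AMNS} J.~Ambj{\o}rn, Y.~M.~Makeenko, J.~Nishimura and R.~J.~Szabo,
JHEP {\bf0005} (2000), 023 [hep-th/0004147].
\bibitem{GW} P.~H.~Ginsparg and K.~G.~Wilson,
Phys.\ Rev.\ D {\bf25} (1982), 2649.
\bibitem{NV} J.~Nishimura and M.~A.~V\'azquez-Mozo,
JHEP {\bf0108} (2001), 033 [hep-th/0107110].
\bibitem{AIN} H.~Aoki, S.~Iso and K.~Nagao, hep-th/0209223.
\bibitem{IN} S.~Iso and K.~Nagao, hep-th/0212284.
\bibitem{Neuberger} H.~Neuberger,
Phys.\ Lett.\ B {\bf417} (1998), 141 [hep-lat/9707022].
\bibitem{Nagao} K.~Nagao, hep-th/0509034.
\bibitem{ANS} H.~Aoki, J.~Nishimura and Y.~Susaki, hep-th/0602078.
\bibitem{Adams} D.~H.~Adams,
Ann.\ Phys.\ {\bf296} (2002), 131 [hep-lat/9812003];
J.\ Math.\ Phys.\ {\bf42} (2001), 5522 [hep-lat/0009026].
\bibitem{FNS} T.~Fujiwara, K.~Nagao and H.~Suzuki,
JHEP {\bf0209} (2002), 025 [hep-lat/0208057].
\bibitem{HJL} P.~Hern\'andez, K.~Jansen and M.~L\"uscher,
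Nucl.\ Phys.\ B {\bf552} (1999), 363 [hep-lat/9808010].
\bibitem{Luscher} M.~L\"uscher,
Nucl.\ Phys.\ B {\bf538} (1999), 515 [hep-lat/9808021].
\bibitem{FSW} T.~Fujiwara, H.~Suzuki and K.~Wu,
Nucl.\ Phys.\ B {\bf569} (2000), 643 [hep-lat/9906015].
\bibitem{KS} Y.~Kikukawa and H.~Suzuki,
JHEP {\bf0209} (2002), 032 [hep-lat/0207009].
\bibitem{Craig} N.~Craig, arXiv:2610.09093.
\bibitem{Yamashita} M.~Yamashita, arXiv:2007.06239.
\bibitem{Kubota} Y.~Kubota, arXiv:2009.03570.
\bibitem{AFFMOY} S.~Aoki, H.~Fukaya, M.~Furuta, S.~Matsuo, T.~Onogi and
S.~Yamaguchi, arXiv:2407.17708.
\bibitem{EL} R.~Exel and T.~A.~Loring, J.\ Funct.\ Anal.\ {\bf95} (1991), 364;
R.~Exel, Pacific J.\ Math.\ {\bf160} (1993), 207.
\bibitem{index} P.~Hasenfratz, V.~Laliena and F.~Niedermayer,
Phys.\ Lett.\ B {\bf427} (1998), 125;
M.~L\"uscher, Phys.\ Lett.\ B {\bf428} (1998), 342 [hep-lat/9802011].
\bibitem{ALT} A.~Armoni, E.~Lopez and S.~Theisen,
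JHEP {\bf0206} (2002), 050 [hep-th/0203165].
\bibitem{AS} F.~Ardalan and N.~Sadooghi, hep-th/0307155.
\bibitem{AAS} F.~Ardalan, H.~Arfaei and N.~Sadooghi, hep-th/0507230.
\bibitem{HH} J.~W.~Helton and R.~E.~Howe, Acta Math.\ {\bf135} (1975), 271.
\bibitem{EM} I.~Emmanouil and R.~Mikhailov, J.\ Algebra {\bf319} (2008), 1450.
\end{thebibliography}
\end{document}
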